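# The recurrence index of a Harris chain: optimal estimation and Gaussian inference from one trajectory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the regularity index β of a Harris recurrent Markov chain from its visit times to one known set, such as a compact set. No atom and no knowledge of the transition kernel is needed. In this generality the best known rate was 1/log n. Our estimator is strongly consistent for all β ∈ [0,1], satisfies a sub-Gaussian deviation bound, and is asymptotically normal with an explicit variance. It attains the minimax rate, which is polynomial, and the optimal adaptive rate. The main probabilistic step is an Anscombe theorem for every Harris chain, with no regular variation assumption. It also proves a conjecture of Bertail, Clémençon and Fernández. Finally, without a known set no estimator is consistent for all chains.

## 1. The problem and earlier results

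A Harris chain is *β-regular* if the expected number of visits to a small set by time n is regularly varying with index β ∈ [0,1] [4]. The number of visits $N_n$ is the effective sample size in null recurrent time series, so β governs the rates in that theory [13].

**General chains.** The available estimator is $\log N_n/\log n$, due to Karlsen and Tjøstheim [13]; see also [16]. Bertail, Clémençon and Fernández [1] showed that its error has order $1/\log n$ even when $\mathbb EN_n\sim An^\beta$.

**Chains with a known atom.** The paper [1] estimates β as the tail index of the return times, and proves consistency and a deviation bound. It leaves two problems open:

- asymptotic normality in the null recurrent case, with a conjectured rate [1, §3.3];
- estimation without an atom when the kernel is unknown [1, §3.5].

**Optimal rates.** These are known for the tail index of an i.i.d. sample [9, 3, 2] and for certain diffusions with a parametric drift at infinity [10]. I know of no nonparametric lower bound for the present problem.

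**Central limit theorems.** The obstacle in [1] is that $N_n/\mathbb EN_n$ does not concentrate, so Anscombe's theorem does not apply. Existing general limit theorems for null recurrent chains use regular variation [14, 5, 11, 6]. Without it there are rates [17], and a central limit theorem when the noise is independent of the chain [16].

## 2. Results

### Setting

Let $(X_t)_{t\ge0}$ be Harris recurrent on a countably generated space, with invariant measure μ. It may be periodic.

Fix a *special set* D. This means that $0<\mu(D)<\infty$ and that, whenever $\mu(S)>0$, the expected number of visits to D before hitting S is bounded over starting points. Small and petite sets of positive measure are special. So are compact sets of positive measure for irreducible T-chains [18, 19].

Let $T_0<T_1<\cdots$ be the visit times to D. Put $\tau_i=T_i-T_{i-1}$ and $Y_i=X_{T_i}$, and let $\mathcal F_i$ be the history up to $T_i$. The chain Y has kernel Q and invariant probability $\nu=\mu|_D/\mu(D)$. Section 3 shows that for some $\kappa\ge1$:

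**(P)** For each bounded f on D there is u with $u-Qu=f-\nu f$ and $\|u\|\le\kappa\|f\|$.

Norms are supremum norms. Constants C, c depend only on κ unless stated otherwise. None of our procedures uses κ.

Let $N_t$ count the visits to D in $[0,t]$, with $N_t=0$ for $t<0$. Define
$$G(t)=\mathbb E_\nu N_t,\qquad g(\lambda)=\mathbb E_\nu\sum_{i\ge0}e^{-\lambda T_i},\qquad \beta(\lambda)=\log_2\frac{g(\lambda)}{g(2\lambda)}.$$
The chain is β-regular when G is regularly varying with index β. This does not depend on D [19, Theorem 7.3]. By Karamata's theorem, g is then regularly varying at 0 with index −β, so $\beta(\lambda)\to\beta$ as $\lambda\to0$.

### The estimator

We count *pairs* of visits, in the spirit of the correlation sum of Grassberger and Procaccia [8]:
$$\hat g_n(\lambda)=\frac1{N_n}\sum_{0\le s\le t\le n}1_D(X_s)1_D(X_t)e^{-\lambda(t-s)},\qquad \hat\beta_n(\lambda)=\log_2\frac{\hat g_n(\lambda)}{\hat g_n(2\lambda)}.$$
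Undefined estimators are set to zero.

**Theorem 1 (deviations and consistency).** Consider any Harris chain and any initial law.

(a) Let $\lambda>0$ and $g=g(\lambda)$. Let $k\ge g$ be an integer, $B=k/g$, and $1\le x\le B^{1/7}$. With probability at least $1-Ce^{-x}$, for all n such that $k/2\le N_n\le k$,
$$\Big|\frac{\hat g_n(\lambda)}{g}-1\Big|\le\big(4+Cg^{-1/2}+CB^{-1/14}\big)\sqrt{\frac{gx}{N_n}}.$$

(b) If the chain is β-regular, $0\le\beta\le1$, then $\hat\beta_n(2^{-\lfloor(\log_2N_n)/2\rfloor})\to\beta$ almost surely.

Theorems 2 and 4 hold in either of two settings:

- one fixed chain with any initial law;
- chains depending on n, started from ν, with κ bounded and $G(n)\to\infty$.

**Theorem 2 (asymptotic normality).** Let $\lambda=\lambda_n$ satisfy $g(\lambda)\to\infty$ and $g(\lambda)/G(n)\to0$. Write $g_a=g(a)$.

(a) With no regularity assumption, the law of
$$\sqrt{N_n/g_\lambda}\,\big(\hat g_n(a)/g_a-1\big)_{a\in\{\lambda,2\lambda\}}$$
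is at Prokhorov distance $o(1)$ from $\mathcal N(0,\Gamma/g_\lambda)$, where
$$\Gamma(a,b)=(g_a+g_b)\Big(\frac{g_{a+b}(g_a+g_b)}{g_ag_b}-1\Big).$$

(b) Suppose also that $g(j\lambda)/g(\lambda)\to j^{-\beta}$ for $j=2,3,4$, with $0<\beta<1$. Then
$$\sqrt{\frac{N_n}{\hat g_n(\lambda)\,v(\hat\beta_n(\lambda))}}\,\big(\hat\beta_n(\lambda)-\beta(\lambda)\big)\Rightarrow\mathcal N(0,1),$$
where
$$v(\beta)=\frac{2(1+2^{-\beta})\big(2^{1-\beta}-3^{-\beta}(1+2^\beta)\big)}{(\log2)^2}>0.$$

For a fixed β-regular chain with $0<\beta<1$, all the hypotheses hold as soon as $\lambda\to0$ and $n\lambda\to\infty$.

### Optimal rates

Fix $\kappa\ge1$ and $K\ge3$. For $\beta,\rho\in(0,1]$, let $\mathcal P(\beta,\rho)$ be the class of chains with a special set satisfying (P), started from ν, such that for some $A\in[1/K,K]$,
$$|\lambda^\beta g(\lambda)-A|\le K\lambda^\rho\qquad(0<\lambda\le1).$$
This holds for some K whenever $G(t)=A't^\beta+O(t^{\beta-\rho})$ with $A'>0$. Put
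$$r_n(\beta,\rho)=n^{-\beta\rho/(\beta+2\rho)},\qquad r_n^*(\beta,\rho)=\Big(\frac{\log\log n}{n^\beta}\Big)^{\rho/(\beta+2\rho)}.$$

**Theorem 3 (minimax and adaptive rates).** For each $\eta>0$, parts (a) and (b) hold uniformly over these classes with $\beta,\rho\in[\eta,1]$.

(a) If ρ is known, a data-driven $\hat\lambda$ gives $\hat\beta_n(\hat\lambda)-\beta=O_P(r_n)$.

(b) A data-driven $\hat\lambda$ that uses none of $\beta,\rho,\kappa,K$ gives $\hat\beta_n(\hat\lambda)-\beta=O_P(r_n^*)$.

(c) Both rates are optimal. Let $I\subset(0,1)$ and $I'\subset(0,1]$ be nondegenerate compact intervals. For each ρ there is $c>0$ such that, for large n, every estimator $\tilde\beta(X_0,\dots,X_n)$ satisfies
$$\sup_{\beta\in I}\ \sup_{\mathcal P(\beta,\rho)}\mathbb P\big(|\tilde\beta-\beta|\ge c\,r_n(\beta,\rho)\big)\ge\tfrac14.$$
If the supremum also runs over $\rho\in I'$, the same holds with $r_n^*$. Both bounds hold even when D is a known atom.

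Thus the absence of an atom costs nothing in the rate over these classes.

If $\lambda=n^{-\alpha}$ with $\beta/(\beta+2\rho)<\alpha<1$, the bias $O(\lambda^\rho)$ is negligible in Theorem 2(b). For $\beta<1$ this gives confidence intervals for β that are asymptotically valid uniformly over $\mathcal P(\beta,\rho)$.

For example, take the Gaussian random walk of [1, §3.5] and $D=[-1,1]$. Then $G(t)=A'\sqrt t+O(1)$, the rate is $n^{-1/6}$, and every $\alpha\in(1/3,1)$ gives valid intervals.

### An Anscombe theorem for every Harris chain

**Theorem 4.** Write $G=G(n)$. Let $M^n$ be square-integrable $\mathbb R^d$-valued $(\mathcal F_j)$-martingales with $M^n_0=0$. Suppose that for all $s,\varepsilon>0$, in probability,
$$\langle M^n\rangle_{\lfloor sG\rfloor}\to s\Sigma,\qquad \sum_{j\le sG}\mathbb E\big[|\Delta M^n_j|^21_{\{|\Delta M^n_j|>\varepsilon\}}\mid\mathcal F_{j-1}\big]\to0.$$
Then $\sqrt{G/N_n}\,M^n_{N_n}\Rightarrow\mathcal N(0,\Sigma)$. Moreover $N_n/G$ is tight in $(0,\infty)$, and the two variables are independent in every subsequential limit.

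**Corollary 5.** Fix any Harris chain and any initial law.

(a) Let f be bounded, vanish off D, and satisfy $\mu f=0$. With u as in (P),
$$N_n^{-1/2}\sum_{t\le n}f(X_t)\Rightarrow\mathcal N\big(0,\nu(u^2)-\nu((Qu)^2)\big).$$

(b) Let $\varepsilon_{t+1}=e(X_t,X_{t+1})$. Suppose that, given $X_t=y\in D$, it has mean 0, variance 1 and uniformly bounded third absolute moment. Let $|w_n|\le1$ vanish off D, with $G(n)\nu(w_n^2)\to\infty$. Then
$$\frac{\sum_{t\le n}w_n(X_t)\varepsilon_{t+1}}{(\sum_{t\le n}w_n(X_t)^2)^{1/2}}\Rightarrow\mathcal N(0,1).$$

(c) Let D be an atom of a β-regular chain, $0<\beta<1$. Put $p_k=\mathbb P_\nu(\tau_1>e^k)$, and let
$$\hat b(k)=\log\frac{\#\{1\le i<N_n:\tau_i>e^k\}}{\#\{1\le i<N_n:\tau_i>e^{k+1}\}}$$
be the estimator of [1]. Take either a deterministic $k=k_n\to\infty$ with $G(n)p_k\to\infty$, or $k=\lfloor\alpha\log N_n\rfloor$ with $0<\alpha<1/\beta$. Then
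$$\sqrt{N_np_k}\,\big(\hat b(k)-\log(p_k/p_{k+1})\big)\Rightarrow\mathcal N(0,e^\beta-1).$$

Part (b) covers the stochastic term of a kernel autoregression estimator, without β-regularity. Part (c) is the limit theorem left open in [1]. When $\alpha=1$ and $G(n)\sim A'n^\beta$, its fluctuations have order $n^{-\beta(1-\beta)/2}$, the rate conjectured there.

### Two obstructions

**Proposition 6.**

(a) The return-time method does not extend to small sets. For each $\beta\in(0,1)$ there is a β-regular chain with a small set D for which $|\log(p_k/p_{k+1})-\beta|$ has a positive limit.

(b) No estimator based on the trajectory alone is consistent for all regular Harris chains on $[0,1]$.

## 3. Preliminaries

**Proof of (P).** The Harris chain Y has a small set S with $\nu(S)>0$ [19]. Since D is special, Y hits S in uniformly bounded expected time. By Markov's inequality, some average $R=m^{-1}\sum_{j=1}^mQ^j$ therefore satisfies $R(y,\cdot)\ge\delta\varphi$ for all $y\in D$, with $\delta>0$ and φ a probability. Hence $w=\sum_{j\ge0}(R^jf-\nu f)$ has norm at most $2\|f\|/\delta$, and $(I-R)w=f-\nu f$. Take $u=m^{-1}\sum_{j=1}^m(I+\dots+Q^{j-1})w$. ∎

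For any initial law and $x\ge1$, property (P) gives
$$\Big\|\sum_{i<m}(Q^if-\nu f)\Big\|\le2\kappa\|f\|,\tag{1}$$
$$\mathbb P\Big(\max_{j\le k}\Big|\sum_{i<j}(f(Y_i)-\nu f)\Big|>C\|f\|\sqrt{kx}\Big)\le2e^{-x},\tag{2}$$
$$\mathbb P\Big(\sum_{i<k}f(Y_i)>2x(k\nu f+2\kappa\|f\|)\Big)\le2e^{-x}\qquad(f\ge0).\tag{3}$$
Indeed, (1) telescopes, and (2) is Azuma's inequality for the differences $u(Y_{i+1})-Qu(Y_i)$. For (3) we use Khasminskii's argument. Put $\alpha=k\nu f+2\kappa\|f\|$. Ordering the indices and applying (1) repeatedly bounds the p-th moment of the sum S by $p!\alpha^p$. So $\mathbb Ee^{S/(2\alpha)}\le2$.

Next,
$$f\le\alpha i+Q^if\ \text{ for all } i\ge0\quad\Longrightarrow\quad\sup f-\nu f\le3\kappa\sqrt{\alpha\|f\|}.\tag{4}$$
To see this, average over $i<\lceil\sqrt{\|f\|/\alpha}\,\rceil$ and use (1).

For $y\in D$ put $h_\lambda(y)=\mathbb E_y\sum_ie^{-\lambda T_i}$. Let $H(\lambda)=\sup h_\lambda$ and $\bar G(t)=\sup_{y\in D}\mathbb E_yN_t$. Both $h_\lambda$ and $y\mapsto\mathbb E_yN_t$ satisfy the hypothesis of (4) with $\alpha=1$. Since $g,G\ge1$,
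$$g\le H\le g+C\sqrt g,\qquad G\le\bar G\le G+C\sqrt G.\tag{5}$$

By the strong Markov property, the expected number of visits in any time interval of length t is at most $\bar G(t)$. Thus $g(\lambda)\le\bar G(1/\lambda)/(1-e^{-1})$. Also $g(4\lambda)\ge e^{-4}G(1/\lambda)$. Hence
$$g(4\lambda)\asymp g(\lambda)\asymp G(1/\lambda).\tag{6}$$
Similarly $\mathbb EN_t\le k+\mathbb P(T_k\le t)\bar G(t)$, so
$$\mathbb P(N_t\le k)=\mathbb P(T_k>t)\le\frac{k+\bar G(t)-\mathbb EN_t}{\bar G(t)}.\tag{7}$$

In both asymptotic settings, $\mathbb EN_n\sim G(n)$. Only the lower bound for a fixed chain needs proof. On $\{T_i\le r\}$, the count $N_n$ is at least the number of visits in $[T_i,T_i+n]$ minus r. Averaging over $i<m$ and using (1),
$$\mathbb EN_n\ge G(n)-r-\bar G(n)\big(2\kappa/m+\mathbb P(T_m>r)\big).$$
Let n, then r, then m tend to infinity.

By (5), (7) and Markov's inequality, it follows that
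$$N_n/G(n)\ \text{ is tight in }(0,\infty).\tag{8}$$

## 4. Proof of Theorem 4 and Corollary 5

In the regularly varying case, one uses the independence of a Brownian motion and a subordinator that jointly form a Lévy process [14]. We use a version of this idea that needs no limit for the visit times. The martingale that predicts $N_n$ is close to a process of bounded variation. It is therefore almost orthogonal to every martingale with small increments.

Write $N=N_n$. Let $f:[0,\infty)\to[0,1]$ be nondecreasing and 1-Lipschitz. For integers $j\ge0$ and t, define
$$\Phi(j,y,t)=\mathbb E_yf\big((j+N_t)/G\big),\qquad\Phi^*(j,t)=\sup_{y\in D}\Phi(j,y,t),$$
$$L_j=\mathbb E[f(N/G)\mid\mathcal F_j],\qquad L_j^*=\Phi^*(j\wedge N,\,n-T_{j\wedge N}).$$
Here $N=\min\{i:T_i>n\}$ is a stopping time. The Markov property gives
$$\Delta_j:=L^*_j-L_j=\Phi^*(j,n-T_j)-\Phi(j,Y_j,n-T_j)\ge0,$$
with both expressions equal to zero for $j\ge N$.

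**Step 1: $L^*$ has bounded variation.** The function $\Phi^*$ is nondecreasing in t and $(1/G)$-Lipschitz in j. So $L^*_{j+1}-L^*_j\le1/G$. Since $0\le L^*\le1$,
$$\sum_{j<k}|L^*_{j+1}-L^*_j|\le1+2k/G.\tag{9}$$

**Step 2: $L^*$ is close to L at many times.** Let $m=\lceil\sqrt G\rceil$. We claim that any 2m consecutive nonnegative integers contain a j with
$$\mathbb E\Delta_j\le CG^{-1/4}.\tag{10}$$
For $r\ge0$ we have $\Phi(j,y,t)-\Phi(j,y,t-r)\le1\wedge(\bar G(r)/G)$. Hence, with $t=n-T_j$ and $0\le i<m$,
$$\Delta_{j+i}\le\frac mG+\big[\Phi^*(j,t)-\Phi(j,Y_{j+i},t)\big]+1\wedge\frac{\bar G(T_{j+m}-T_j)}G.$$
The function $\Phi(j,\cdot,t)$ satisfies the hypothesis of (4) with $\alpha=1/G$. Condition on $\mathcal F_j$, average over i, and use (1) and (4). This gives
$$\frac1m\sum_{i<m}\mathbb E\Delta_{j+i}\le CG^{-1/2}+\mathbb E\,\omega(Y_j),\qquad\omega(y)=\mathbb E_y\big[1\wedge(\bar G(T_m)/G)\big].$$
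Let r be the least integer with $\bar G(r)\ge G^{3/4}$, so that $\bar G(r)\le G^{3/4}+1$. By (5) and (7),
$$\nu\omega\le\bar G(r)/G+\mathbb P_\nu(T_m>r)\le CG^{-1/4}.$$
Averaging over m consecutive values of j and using (1) again proves (10).

**Step 3: exponential martingales.** By the martingale functional central limit theorem [12, Theorem VIII.3.33], $M^n_{\lfloor G\cdot\rfloor}$ converges to a Brownian motion $\mathcal B$ with covariance Σ. By (8), we may pass to a subsequence along which
$$(M^n_{\lfloor G\cdot\rfloor},N/G)\Rightarrow(\mathcal B,\zeta),\qquad 0<\zeta<\infty.$$

Let θ be an $\mathbb R^d$-valued step function supported in $[0,s]$. Put
$$\eta_j=\theta(j/G)\cdot\Delta M_j^n,\qquad A_j=\prod_{l\le j}\mathbb E[e^{\mathrm i\eta_l}\mid\mathcal F_{l-1}],\qquad a(u)=\exp\Big(-\frac12\int_0^u\theta^{\mathsf T}\Sigma\theta\Big).$$
A second-order Taylor expansion and the two hypotheses give $A_{\lfloor uG\rfloor}\to a(u)$ uniformly on $[0,s]$, in probability.

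Let $U_j=\exp(\mathrm i\sum_{l\le j}\eta_l)/A_j$, stopped just before the predictable process $|A_j|$ falls below $a(s)/2$. Then U is a uniformly bounded martingale with $U_0=1$. Jointly with $N/G$, the process $U_{\lfloor uG\rfloor}$ converges to the continuous process $\exp(\mathrm i\int_0^u\theta\cdot d\mathcal B)/a(u)$.

**Step 4: independence.** Fix an integer q. Put $j_0=0$. For $1\le l\le q$, choose $j_l\in[lsG/q,\ lsG/q+2m]$ satisfying (10). The martingale property of U gives
$$\mathbb E[(U_{j_q}-1)f(N/G)]=\sum_{l=1}^q\mathbb E\big[(U_{j_l}-U_{j_{l-1}})(L^*_{j_l}-L^*_{j_{l-1}}-\Delta_{j_l})\big].$$
By (9) and (10), the modulus is at most
$$(1+2j_q/G)\,\mathbb E\max_l|U_{j_l}-U_{j_{l-1}}|+O(qG^{-1/4}).$$
Let $n\to\infty$ and then $q\to\infty$. The bound tends to zero because U is bounded and has a continuous limit. Therefore
$$\mathbb E\big[e^{\mathrm i\int\theta\cdot d\mathcal B}f(\zeta)\big]=a(s)\,\mathbb Ef(\zeta).$$
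As θ and f are arbitrary, $\mathcal B$ and ζ are independent. By continuity of $\mathcal B$,
$$\big(\sqrt{G/N}\,M^n_N,\ N/G\big)\Rightarrow\big(\mathcal B_\zeta/\sqrt\zeta,\ \zeta\big).$$
The first coordinate of the limit is $\mathcal N(0,\Sigma)$ and independent of the second. ∎

**Proof of Corollary 5.** (a) The sum $\sum_{i<j}f(Y_i)$ differs by at most $2\|u\|$ from the martingale $\sum_{i<j}(u(Y_{i+1})-Qu(Y_i))$. Its increments are bounded, and its bracket obeys the law of large numbers by (2). Apply Theorem 4.

(b) Put $p=\nu(w_n^2)$ and $S_k=\sum_{i<k}w_n(Y_i)^2$. By (1), $|\mathbb ES_j-jp|\le2\kappa$ from any starting point. Hence
$$\mathbb ES_k^2\le2\sum_{i<k}\mathbb E[w_n(Y_i)^2]\,\big((k-i)p+2\kappa\big)=2p\sum_{j\le k}\mathbb ES_j+4\kappa\,\mathbb ES_k\le(kp)^2+C(kp+1).$$
So $S_{\lfloor sG\rfloor}/(Gp)\to s$ in probability, locally uniformly by monotonicity. Apply Theorem 4 to $(Gp)^{-1/2}\sum_{i<j}w_n(Y_i)\varepsilon_{T_i+1}$. The third moment bound gives the Lindeberg condition. Finally $S_N/(Np)\to1$ by (8).

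(c) The $\tau_i$ are i.i.d., with a regularly varying tail of index −β [13]. In the random-threshold case put $k_n=\lfloor\alpha\log G\rfloor$, so that $Gp_{k_n}\to\infty$ in both cases. For fixed R, apply Theorem 4 to the vector
$$(Gp_l)^{-1/2}\sum_{1\le i\le j}(1_{\{\tau_i>e^l\}}-p_l),\qquad l-k_n\in\{-R,\dots,R\}.$$
Its increments are uniformly $o(1)$, so dropping the term $i=N$ is harmless. The Gaussian limit $(\gamma_l)$ has covariances $e^{-\beta|l-l'|/2}$. By the delta method, the statistic at threshold l converges to $\gamma_l-e^{\beta/2}\gamma_{l+1}$, whose variance is $e^\beta-1$.

For the random threshold, $k-k_n$ is tight. Each event $\{k=l\}$ says that $N/G$ lies in a deterministic interval. The limit of $N/G$ is a multiple of a Mittag-Leffler variable [4], so it has no atoms, and it is independent of $(\gamma_l)$. Pass to a subsequence along which the endpoints converge, sum over l, and let $R\to\infty$. ∎

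## 5. Proof of Theorems 1 and 2

Fix λ and write $g=g(\lambda)$, $H=H(\lambda)$. For $a\in\{\lambda,2\lambda,3\lambda,4\lambda\}$ put
$$Z_i^a=\sum_{j\le i}e^{-a(T_i-T_j)},\qquad Z_i=Z_i^\lambda.$$
Then $N_n\hat g_n(a)=\sum_{i<N_n}Z_i^a$. Also $1\le Z^a_i\le Z_i$, $h_a\le H\le Cg$ and $g_a\asymp g$.

### 5.1 An exact identity

Let $\xi^a_{i+1}=e^{-a\tau_{i+1}}h_a(Y_{i+1})\in[0,H]$. Given $\mathcal F_i$, its mean is $h_a(Y_i)-1$. Let $\bar\xi^a_{i+1}$ be the centred version and $\sigma_a^2(Y_i)$ its conditional variance. Since $\sigma_a^2\le Q(h_a^2)-(h_a-1)^2$ and $\nu Q=\nu$,
$$\nu\sigma_a^2\le2g,\qquad\|\sigma_a^2\|\le H^2.\tag{11}$$

For any adapted sequence $(w_i)$, put $P_i=\sum_{j\le i}w_je^{-a(T_i-T_j)}$ and $V_i=(P_i-w_i)h_a(Y_i)$. Then $V_0=0$ and
$$V_{i+1}=P_i\xi^a_{i+1}=V_i+w_ih_a(Y_i)-P_i+P_i\bar\xi^a_{i+1}.$$
Summing,
$$\sum_{i<j}P_i=\sum_{i<j}w_ih_a(Y_i)+\sum_{i<j}P_i\bar\xi^a_{i+1}-V_j.\tag{12}$$
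For $w\equiv1$ this reads
$$\sum_{i<j}(Z^a_i-g_a)=M^a_j+\sum_{i<j}(h_a(Y_i)-g_a)-W^a_j,\tag{13}$$
where
$$M^a_j=\sum_{i<j}Z_i^a\bar\xi^a_{i+1},\qquad W_i^a=(Z^a_i-1)h_a(Y_i).$$
The process $W^a$ has martingale part $M^a$ and one-step drift $d_i^a=h_a(Y_i)-Z_i^a$.

### 5.2 Crude bounds

Let $L=\lceil2H\rceil$, $z_r=Z_{rL}/L$ and $A_r=e^{-\lambda(T_{(r+1)L}-T_{rL})}$. Then $z_{r+1}\le A_rz_r+1$. Also $\mathbb E[A_r\mid\mathcal F_{rL}]\le1/2$, because $L\,\mathbb E_ye^{-\lambda T_L}\le h_\lambda(y)$. By convexity,
$$\mathbb E(3/2)^{z_{r+1}}\le\tfrac32\,\mathbb E\big[1+A_r((3/2)^{z_r}-1)\big]\le\tfrac34\big(1+\mathbb E(3/2)^{z_r}\big).$$
By induction $\mathbb E(3/2)^{z_r}\le3$. For $rL\le i<(r+1)L$ we have $Z_i\le L(z_r+1)$. In particular,
$$\sup_i\mathbb EZ_i^4\le Cg^4.\tag{14}$$

Now fix $k\ge g$, and put $B=k/g$, $\bar x=B^{1/7}$, $\delta=B^{-1/14}$. Call an event *likely* if its probability is at least $1-Ce^{-\bar x}$. A union bound over $O(B)$ blocks, together with (3) and (11), shows that the following is likely:
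$$\max_{i\le k}Z_i\le C\bar xg,\qquad\sum_a\sum_{i<k}\sigma_a^2(Y_i)\le C\bar xkg.\tag{15}$$

We use Freedman's inequality [7]. A martingale starting at 0 with increments bounded by b satisfies
$$\mathbb P\big(\max_{j\le k}|M_j|>\sqrt{2vx}+bx,\ \langle M\rangle_k\le v\big)\le2e^{-x}.$$
We always apply it after multiplying the increments by the predictable indicators $1\{Z_i\le C\bar xg\}$. On (15) this changes nothing.

Let $\eta_{i+1}$ be martingale differences with $|\eta_{i+1}|\le Cg$ and conditional variance at most $C\sum_a\sigma_a^2(Y_i)$. Let $P_i$ be adapted with $|P_i|\le Z_i^p$, where $p\in\{1,2\}$. By Freedman's inequality it is likely that
$$\Big|\sum_{i<k}P_i\eta_{i+1}\Big|\le C(\bar xg)^p\,\bar x\sqrt{kg}\le C\delta kg^p,\tag{16}$$
since $\sqrt{kg}=kB^{-1/2}$ and $\bar x^3B^{-1/2}=\delta$.

### 5.3 The bracket

**Lemma.** For $a,b\in\{\lambda,2\lambda\}$ it is likely that, with sums over $i<k$,
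$$\sum Z_i^a=kg_a+O(\delta kg),\tag{17}$$
$$\sum Z_i^aZ_i^b=\sum(Z_i^a+Z_i^b-1)h_{a+b}(Y_i)+O(\delta kg^2),\tag{18}$$
$$\langle M^a,M^b\rangle_k=-\sum(W_i^ad_i^b+W_i^bd_i^a+d_i^ad_i^b)+O(\delta kg^3).\tag{19}$$

*Proof.* Equation (17) follows from (13), (2), (15) and (16).

For (18), note that $(Z^a_{i+1}-1)(Z^b_{i+1}-1)=e^{-(a+b)\tau_{i+1}}Z^a_iZ^b_i$. So (12), with parameter $a+b$ and $w_i=Z_i^a+Z_i^b-1$, has $P_i=Z_i^aZ_i^b$. Its martingale term is bounded by (16). Its boundary term is at most $C\bar x^2g^3\le C\delta kg^2$.

For (19), the increment of the bracket is
$$\mathbb E[W^a_{i+1}W^b_{i+1}\mid\mathcal F_i]-(W_i^a+d_i^a)(W_i^b+d_i^b).$$
Summing, the error term in (19) equals $W_k^aW_k^b-H\sum Z_i^aZ_i^b\eta_{i+1}$, where $H\eta_{i+1}$ is $\xi^a_{i+1}\xi^b_{i+1}$ minus its conditional mean. We have $|\eta_{i+1}|\le H$, and its conditional variance is at most $2(\sigma_a^2+\sigma_b^2)(Y_i)$. Apply (16) and $W_k^aW_k^b\le C\bar x^2g^4$. ∎

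### 5.4 Proof of Theorem 1

(a) Take $a=b=\lambda$ in the lemma. Since $0\le W_i^\lambda\le HZ_i$ and $-d_i^\lambda\le Z_i$, it is likely that
$$\langle M^\lambda\rangle_k\le2H\sum Z_i^2+C\delta kg^3\le4H^2\sum Z_i+C\delta kg^3\le(4+Cg^{-1/2}+C\delta)kg^3.$$
The last step uses (5) and (17).

In (13), apply Freedman's inequality to $M^\lambda$ with increment bound $C\bar xg^2$. Bound the other two terms by (2) and (15). For $1\le x\le\bar x$, with probability at least $1-Ce^{-x}$,
$$\max_{j\le k}\Big|\sum_{i<j}(Z_i-g)\Big|\le(\sqrt8+Cg^{-1/2}+C\delta)\sqrt{kg^3x}.$$
Put $j=N_n\ge k/2$ and divide by $gN_n$.

(b) When $2^m\le N_n<2^{m+1}$, we have $\lambda=2^{-\lfloor m/2\rfloor}$ and $g(\lambda)\le1+1/\lambda\le2^{1+m/2}$. For large m, apply (a) at λ and 2λ with $k=2^{m+1}$ and $x=m$. By Borel–Cantelli, $\hat\beta_n(\lambda)-\beta(\lambda)\to0$ almost surely. Since $N_n\to\infty$, also $\beta(\lambda)\to\beta$. ∎

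### 5.5 Proof of Theorem 2

(a) Take $k=\lfloor sG(n)\rfloor$, so that $B\to\infty$. For each of the four values of a, (5) gives
$$\nu\big((h_a-g_a)^2\big)\le g_a(H(a)-g_a)\le Cg^{3/2}.$$
By (1), $\sum_{i<k}\mathbb E(h_a(Y_i)-g_a)^2\le Ckg^{3/2}$.

By Cauchy–Schwarz and (14), we may therefore replace each $h_a(Y_i)$ by $g_a$ in (18) and (19). The expected errors are $O(kg^{2-1/4})$ and $O(kg^{3-1/4})$ respectively. The terms $d_i^ad_i^b$ and the constants −1 contribute less. With (17), we get
$$\sum Z_i^aZ_i^b=kg_{a+b}(g_a+g_b)+o_P(kg^2),$$
and then
$$\begin{aligned}\langle M^a,M^b\rangle_k&=(g_a+g_b)\sum Z_i^aZ_i^b-g_ag_b\sum(Z_i^a+Z_i^b)+o_P(kg^3)\\&=kg_ag_b\Gamma(a,b)+o_P(kg^3).\end{aligned}$$

By (6) the matrix $\Gamma/g$ is bounded. Pass to a subsequence along which it converges. The martingales $M^a/(g_a\sqrt{gG(n)})$ then satisfy the bracket condition of Theorem 4. On (15) their increments have the predictable bound $O(\bar xB^{-1/2})=o(1)$, which gives the Lindeberg condition.

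Uniformly in $j\le k$, the other two terms of (13) are $O_P(g\sqrt k+\bar xg^2)=o_P(\sqrt{kg^3})$. Theorem 4 and (8) now prove (a).

(b) By the delta method, $\sqrt{N_n/g}\,(\hat\beta_n(\lambda)-\beta(\lambda))$ is asymptotically centred normal. Its limiting variance is the limit of
$$\frac{\Gamma(\lambda,\lambda)+\Gamma(2\lambda,2\lambda)-2\Gamma(\lambda,2\lambda)}{g\,(\log2)^2}.$$
For $i,j\in\{1,2\}$,
$$\frac{\Gamma(i\lambda,j\lambda)}g\to(i^{-\beta}+j^{-\beta})\Big(\frac{i^\beta+j^\beta}{(i+j)^\beta}-1\Big).$$
Substitution gives $v(\beta)$. It is positive because $2(3/2)^\beta>1+2^\beta$ by strict concavity. Finally $\hat g_n(\lambda)/g\to1$ and $\hat\beta_n(\lambda)\to\beta$ in probability, so Slutsky's lemma applies. ∎

## 6. Proof of Theorem 3

### 6.1 Upper bounds

Constants may now depend on $\kappa,K,\eta$. On the classes considered, for small λ,
$$g(\lambda)\asymp\lambda^{-\beta},\qquad|\beta(\lambda)-\beta|\le C\lambda^\rho.$$
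By (6) and (8), $N_n/n^\beta$ is uniformly tight in $(0,\infty)$.

(a) Let λ be deterministic with $\lambda\to0$ and $n\lambda\to\infty$. Apply Theorem 1(a) to a bounded number of dyadic values of k. This gives
$$\hat\beta_n(\lambda)-\beta=O_P\big((n\lambda)^{-\beta/2}+\lambda^\rho\big).\tag{20}$$
So the pilot estimator $\check\beta=\hat\beta_n(n^{-1/2})$ has error $o_P(1/\log n)$. Take $\hat\lambda=2^{-j}$ with $j=\lfloor\check\beta(\check\beta+2\rho)^{-1}\log_2n\rfloor$. With probability tending to one, $\hat\lambda$ is one of three deterministic numbers of order $n^{-\beta/(\beta+2\rho)}$. Apply (20) to each.

(b) We use Lepski's method [15]. Write $\ell=\log\log n$, and let $g_j,\hat g_j,\hat\beta_j$ now denote values at $\lambda=2^{-j}$. Both $g_j$ and $\hat g_j$ are nondecreasing in j. Define
$$s_j=21\sqrt{\hat g_j\ell/N_n},\qquad J=\big\{j:\sqrt{\log n}\le j\le\log_2n,\ \ \hat g_j\le N_n/\log n\big\}.$$
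Let $\hat\jmath$ be the least $j\in J$ such that $|\hat\beta_j-\hat\beta_l|\le4s_l$ for all $l>j$ in J. Take $\hat\lambda=2^{-\hat\jmath}$.

Apply Theorem 1(a) with $x=3\ell$ to all $j\in[\sqrt{\log n}-1,\log_2n]$ and all dyadic $k\le2(n+1)$ with $k/g_j\ge\sqrt{\log n}$. There are $O(\log^2n)$ pairs, each failing with probability $O(\log^{-3}n)$. So, with probability tending to one,
$$|\hat g_j/g_j-1|\le(4+o(1))\sqrt{3g_j\ell/N_n}=o(1)\tag{21}$$
for all such j with $g_j\le N_n/\sqrt{\log n}$. We may also assume $n^\beta/\log n\le N_n\le n^\beta\log n$.

On this event every $j\in J$ satisfies $g_j\le N_n/\sqrt{\log n}$. Indeed, the smallest index in our range does. If j does not, let $j'<j$ be the last index that does. Then
$$\hat g_j\ge\hat g_{j'}\ge cg_{j'+1}>N_n/\log n,$$
so $j\notin J$. As $8\sqrt3/\log2<21$, (21) now gives
$$|\hat\beta_j-\beta|\le s_j+C2^{-\rho j}\qquad(j\in J).$$

Choose $j^*$ with $2^{j^*}\asymp(N_n/\ell)^{1/(\beta+2\rho)}$, with the constant large enough that $C2^{-\rho j^*}\le s_{j^*}$. For large n it lies in J, because $2^{j^*}=n^{\beta/(\beta+2\rho)+o(1)}$ and $g_{j^*}/N_n$ is polynomially small. Then $|\hat\beta_l-\beta|\le2s_l$ for all $l\ge j^*$ in J. Hence $\hat\jmath\le j^*$, and
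$$|\hat\beta_{\hat\jmath}-\beta|\le6s_{j^*}\le C(\ell/N_n)^{\rho/(\beta+2\rho)}=O_P(r_n^*).\qquad∎$$

### 6.2 Lower bounds

Let β be the left endpoint of I. Constants may depend on β and on ρ or $I'$.

**A family of renewal chains.** For $0<a\le1$ and $0\le\varepsilon\le(1-\beta)/2$, set
$$\psi(s)=(1+a)^\varepsilon s^{\beta+\varepsilon}(s+a)^{-\varepsilon}.$$
The function $\psi(s)/s$ is analytic off $(-\infty,0]$, vanishes at infinity, and has integrable singularities at 0 and −a. Cauchy's formula on a keyhole contour gives
$$\psi(s)=\int_0^\infty\frac{s(1+u)}{s+u}\,p_\varepsilon(u)\,du,$$
where
$$p_\varepsilon(u)=\frac{u^{\beta-1}}{\pi(1+u)}\Big(\frac{(1+a)u}{|u-a|}\Big)^\varepsilon\sin\big(\pi\beta+\pi\varepsilon1_{\{u<a\}}\big).$$
Since $\psi(1)=1$, the function $p_\varepsilon$ is a probability density.

Draw u from $p_\varepsilon$, and then draw τ geometric on $\{1,2,\dots\}$ with success probability $u/(1+u)$. Then $1-\mathbb E(1-s)^\tau=\psi(s)$. Let X be the age chain of the renewal process with these gaps, started at 0, and let $D=\{0\}$. Property (P) is trivial. With $s=1-e^{-\lambda}$,
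$$g(\lambda)=1/\psi(s)=A\,s^{-\beta-\varepsilon}(1+s/a)^\varepsilon,\qquad A=(1+1/a)^{-\varepsilon}.$$

Take $\varepsilon=\rho a^\rho$. Then
$$(1+s/a)^\varepsilon\le\big(1+(s/a)^\rho\big)^{\varepsilon/\rho}\le1+s^\rho.$$
In particular $A\in[1/2,1]$. Since $1\le\lambda/s\le1+\lambda$, we obtain $0\le\lambda^{\beta+\varepsilon}g(\lambda)-A\le3\lambda^\rho$. So the chain belongs to $\mathcal P(\beta+\varepsilon,\rho)$. The chain with $\varepsilon=0$ belongs to every $\mathcal P(\beta,\rho)$.

**Divergence.** Let $R=p_\varepsilon/p_0$ and $w=u/a$. Then
$$|\log R|\le C\varepsilon\Big(a+\Big|\log\frac w{|w-1|}\Big|+1_{\{w<1\}}\Big),\qquad R\le C(1+|w-1|^{-1/2}).$$
Use $R\log R-R+1\le\max(1,R)\log^2R$ and $\int p_0\max(1,R)\le2$. This gives
$$\mathrm{KL}(p_\varepsilon\|p_0)\le C\varepsilon^2\Big[a^2+a^\beta\int_0^\infty w^{\beta-1}\Big(\log^2\frac w{|w-1|}+1_{\{w<1\}}\Big)(1+|w-1|^{-1/2})\,dw\Big]\le C\varepsilon^2a^\beta.$$

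Let $P_\varepsilon$ be the law of $(X_0,\dots,X_n)$. This path is a function of $\tau_1,\dots,\tau_{N_n}$, and $N_n$ is a stopping time with mean at most $e\,g(1/n)\le Cn^{\beta+\varepsilon}$. The chain rule and data processing give
$$\mathrm{KL}(P_\varepsilon\|P_0)\le Cn^{\beta+\varepsilon}a^{\beta+2\rho}.$$
Choose $a=(\theta/n^\beta)^{1/(\beta+2\rho)}$ with $0<\theta\le\log\log n$. Then $n^\varepsilon\to1$, and for large n,
$$\varepsilon=\rho(\theta/n^\beta)^{\rho/(\beta+2\rho)},\qquad\mathrm{KL}(P_\varepsilon\|P_0)\le C\theta.\tag{22}$$

**Known ρ.** Take θ a small constant. By Pinsker's inequality, $P_\varepsilon$ and $P_0$ are within total variation distance 1/2. So under one of them, any estimator errs by at least $\varepsilon/2$ with probability at least 1/4. Since $r_n$ decreases in β, this proves the first bound.

**Unknown ρ.** We use many alternatives, as in [3]. Take $\theta=c_1\log\log n$. As ρ crosses $I'$, the value ε in (22) varies continuously and changes by a factor of at least $n^c$. Choose $m\ge c\log n$ values $\rho_l$ with $\varepsilon_{l+1}=\varepsilon_l/4$.

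The events $E_l=\{|\tilde\beta-\beta-\varepsilon_l|<\varepsilon_l/2\}$ are disjoint, so $P_0(E_l)\le1/m$ for some l. Data processing gives
$$P_{\varepsilon_l}(E_l)\log m\le\mathrm{KL}(P_{\varepsilon_l}\|P_0)+\log2\le Cc_1\log\log n+\log2.$$
For small $c_1$ and large n, this forces $P_{\varepsilon_l}(E_l)\le1/2$. Finally $\varepsilon_l/2\ge c\,r_n^*(\beta+\varepsilon_l,\rho_l)$. ∎

## 7. Proof of Proposition 6

(a) From state 0 the chain stays put with probability 1/2. Otherwise it draws an integer L with $\mathbb P(L>t)=t^{-\beta}$ for integers $t\ge1$, and follows a deterministic path of L steps to a state $c_L$. From $c_L$ it jumps to 0 with probability 1/2, and otherwise returns to 0 along another path of L steps. All these paths have disjoint interiors.

The return time to 0 has a regularly varying tail of index −β, so the chain is β-regular. Let $S=\{l:\lfloor\log l\rfloor\text{ is even}\}$ and $D=\{0\}\cup\{c_l:l\in S\}$. The set D is small, since each of its points jumps to 0 with probability 1/2.

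In a cycle that leaves 0, the expected number of gaps longer than $t\ge1$ between visits to D is
$$m(t)=\tfrac32\mathbb P(L>t,L\in S)+\tfrac12\mathbb P(L+1>t,L\notin S)+\tfrac12\mathbb P(2L>t,L\notin S).$$
By the cycle formula for ν, $p_k$ is proportional to $m(e^k)$. Put $q=e^{-\beta}$. Along even and odd k respectively, $e^{\beta k}m(e^k)$ tends to
$$m_0=1+\frac1{2(1+q)}+\frac{2^\beta-1}2,\qquad m_1=1+\frac q{2(1+q)}<m_0.$$
Hence $|\log(p_k/p_{k+1})-\beta|\to\log(m_0/m_1)>0$.

(b) By Borel isomorphism we may work on $[0,1]^{\mathbb N}$. Suppose that $\tilde\beta_n\to1$ in probability for every uniformly ergodic chain. We construct a 1/2-regular chain on which it fails.

For each $k\ge1$, divide $[0,1]$ into $m_k$ equal cells, where $2^k$ divides $m_k$. Colour the cells by $\mathbb Z/2^k\mathbb Z$, using each colour equally often. Let $(S_t)$ be lazy simple random walk on $\mathbb Z$, started at 0. Given S, let the coordinates $X_t(k)$ be independent and uniform on the cells of colour $S_t\bmod2^k$.

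Then $X_t$ determines $S_t$, so X is a 1/2-regular Harris chain. (States encoding no integer are given the transition law of the integer 0.) Let $X^{[k]}$ be obtained by replacing all coordinates after the k-th by independent uniform variables. This chain is driven by $S_t\bmod2^k$, so it is uniformly ergodic.

Choose the parameters inductively. Given $m_1,\dots,m_k$, take $n_k>n_{k-1}$ such that
$$\mathbb P\big(\tilde\beta_{n_k}(X^{[k]})\le3/4\big)\le2^{-k}$$
for each of the finitely many colourings of the first k levels. Then take $m_{k+1}\ge2^{2k+1}(n_k+1)^2$.

Now choose all colourings independently and uniformly. Given S, the points $X_0(l+1),\dots,X_{n_l}(l+1)$ lie in distinct cells with probability at least $1-2^{-l-1}$. The same holds for independent uniform points. Conditionally on distinct cells, the two laws agree by symmetry. So they are within total variation distance $2^{-l}$.

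Sum this over $l\ge k$. Averaged over colourings,
$$\mathbb P\big(\tilde\beta_{n_k}(X)\le3/4\big)\le3\cdot2^{-k}.$$
These bounds are summable. Hence for almost every sequence of colourings the probability tends to 0, although $\beta=1/2$. ∎
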